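# Invariant tensor fields on wild quotients: the Losik–Michor–Popov criterion in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, Losik, Michor and Popov characterized the rational tensor fields on a finite quotient $X/G$ whose pull-back to $X$ is regular. Their criterion fails at every wildly ramified divisor. We solve the problem for all finite groups in all characteristics, by replacing local coordinates on $X/G$ with a coframe whose coefficients are $Q$-th roots of rational functions, $Q$ a power of the characteristic. We also determine how large $Q$ must be. If there are no transvections, the order of the wild inertia group works for all tensors at once, and this bound is sharp. If there is a transvection, the least possible $Q$ grows linearly with the valency of the tensor.

## 1. Introduction

### 1.1. Setting

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let a finite group $G$ act faithfully on a normal irreducible variety $X$ of dimension $n\geq 1$, with every orbit contained in an affine open set. Write $\pi:X\to Y=X/G$ for the quotient, and put $K=k(Y)$, $L=k(X)$.

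A rational tensor field of type $(l,m)$ and valency $N=l+m$ on $Y$ is an element $\tau$ of $(\Omega_K^\vee)^{\otimes l}\otimes\Omega_K^{\otimes m}$, with differentials taken over $k$. Since $\Omega_L=\Omega_K\otimes_KL$, it has a pull-back $\pi^*\tau$. The order of a tensor field along a prime divisor is the least order of its components in a local frame at the generic point of that divisor. The field is *regular*, meaning regular on the smooth locus, if and only if all these orders are nonnegative.

Fix a prime divisor $D\subset Y$ and a prime divisor $E\subset X$ over it. We write:

- $e$ for the ramification index and $d$ for the exponent of the different;
- $I$ for the inertia group, which is the pointwise stabilizer of $E$;
- $P$ for the Sylow $p$-subgroup of $I$ (trivial if $p=0$), and $q=q_D=|P|$.

The divisor $D$ is *tame* if $q=1$, and *wild* otherwise. A *transvection along $E$* is an element of $I$ whose differential at a general point of $E$ is unipotent and not the identity. A nonlinear action can be wild without having transvections.

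A *level* is a power $Q\geq 1$ of $p$. If $p=0$, the only level is $1$. A *1-form of level $Q$* on $Y$ is an element of $\Omega_K\otimes_KK^{1/Q}$, that is, a rational section of a Frobenius pull-back of $\Omega_Y$. Vector fields of level $Q$ are defined dually. A *coframe of level $Q$* is a basis $\alpha=(\alpha_1,\dots,\alpha_n)$ of $\Omega_K\otimes_KK^{1/Q}$. All valuations, and the action of $G$, extend uniquely to $Q$-th roots.

Let $\tau^{\mathbf i}_{\mathbf j}\in K^{1/Q}$ be the components of $\tau$ with respect to $\alpha$ and its dual frame. Let $\nu(\mathbf i)$ be the number of entries of the multi-index $\mathbf i$ that equal $n$. Put
$$
\varrho_\alpha(\tau)=\min_{\mathbf i,\mathbf j}\Big\{e\operatorname{ord}_D\tau^{\mathbf i}_{\mathbf j}+(e-1)\big(\nu(\mathbf j)-\nu(\mathbf i)\big)\Big\}.\tag{1}
$$

### 1.2. Previous results

Let $p=0$, let $X$ be smooth, and take $\alpha=(dy_1,\dots,dy_{n-1},dt)$, where $y_1,\dots,y_{n-1},t$ are local coordinates with $D=\{t=0\}$. The main theorem of Losik, Michor and Popov [LMP, Theorem 3.8.1] says that $\pi^*\tau$ is regular if and only if $\varrho_\alpha(\tau)\ge0$ for every $D$.

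The analytic version is in [KLM]. The same local conditions describe the tensors of Campana's orbifolds; see [CP], [KR], and [CF] for a recent use. The authors of [LMP] note that their proof extends to positive characteristic under non-divisibility and magnitude conditions.

Some restriction is necessary. If $D$ is wild, then $d\ge e$, so the form
$$t^{-1}dy_1\wedge\dots\wedge dy_{n-1}\wedge dt$$
pulls back to a form regular along $E$. Yet (1) gives $-1$, and it still gives $-1$ if $e$ is replaced by any other coefficient.

In the wild case, the best results I know of are the following.

- Knighten [Kn] compared invariant differentials with differentials on the quotient.
- For linear groups with polynomial invariants, Hartmann [Ha] proved that Solomon's theorem on invariant forms holds exactly when there are no transvections.
- Broer and Chuai [BC] gave a Jacobian criterion for modules of covariants of linear groups. It takes the invariant theory of the hyperplane stabilizers as input.
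- That local theory was worked out for differential forms by Hartmann and Shepler [HaS], and for forms with values in vector fields by Hanson and Shepler [HnS]. See [El] for a recent computation for a particular group.
- On curves, wild orbifold bundles are described by retaining the local Galois extension and its action [KP], [KM].

These results do not give a pole-order criterion for tensors of arbitrary type, even for linear actions.

### 1.3. New results

**Theorem A.** *For every level $Q\ge q$ there is a coframe $\alpha$ of level $Q$ on $Y$ with the following properties.*

1. *For every nonzero tensor field $\tau$ of valency $N$,*
$$\big|\operatorname{ord}_E\pi^*\tau-\varrho_\alpha(\tau)\big|\le \frac{N(q-1)}{Q}.$$
*In particular, if $Q>2N(q-1)$, then $\operatorname{ord}_E\pi^*\tau$ is the integer nearest to $\varrho_\alpha(\tau)$.*
2. *If there is no transvection along $E$, then $\alpha$ can be chosen so that*
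$$\operatorname{ord}_E\pi^*\tau=\varrho_\alpha(\tau)$$
*for all $\tau$ of all types. In particular, this is possible with $Q=q$.*
3. *If $D$ is tame, one can take $\alpha=(dy_1,\dots,dy_{n-1},t')$ with $t'=dt$, for any local coordinates $y_1,\dots,y_{n-1},t$ with $D=\{t=0\}$.*

The coframe in part 1 is given by the closed formula (3) below. The bounds do not involve the different or any conductor, although these are unbounded for a fixed group. The residue extension $k(E)/k(D)$ may be inseparable.

**Corollary (the criterion).** *Let $N\ge1$, and let $Q$ be a level with $Q>2N(q_D-1)$ for all $D$. For each $D$, let $\alpha_D$ be a coframe from Theorem A. A nonzero tensor field $\tau$ of valency $N$ on $X/G$ has regular pull-back if and only if the divisor*
$$\sum_D\Big\lfloor\varrho_{\alpha_D}(\tau)+\tfrac12\Big\rfloor D$$
*is effective.*

For $p=0$, part 3 identifies this with the divisor $\operatorname{div}_{R_{X/G}}(\tau)$ of [LMP]. So the corollary contains their theorem.

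Our second theorem shows that the roots cannot be avoided, even in a much wider class of criteria. A *test of level $Q$* for type $(l,m)$ is a condition
$$e\operatorname{ord}_D\langle\tau,\zeta_1\otimes\dots\otimes\zeta_N\rangle\ge c,$$
where $c\in\mathbb R$ and the $\zeta_i$ are $l$ one-forms and $m$ vector fields of level $Q$. Any bound on the pole order of any component, in any coframe of level $Q$, is such a test.

We say that level $Q$ *suffices* for type $(l,m)$ if some family of tests of level $Q$, possibly infinite, is passed by exactly those $\tau$ with $\operatorname{ord}_E\pi^*\tau\ge0$. Let $Q_D(l,m)$ be the least level that suffices.

**Theorem B.** *Let $p>0$ and $N=l+m\ge1$.*

1. *If there is a transvection along $E$, then for every type $(l,m)$,*
$$\frac{N}{2d+1}<Q_D(l,m)\le2p(q-1)N.$$
2. *If there is none, then $Q_D(l,m)\le q$ for every type. For every power $q>1$ of $p$ there is such an action on $\mathbb A^2$, with $|P|=q$ and $Q_D(0,m)=q$ for all $m\ge2d+1$.*

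The constants in part 1 are not claimed to be optimal. The key step in the proof of Theorem A is a descent statement, which is also sharp.

**Theorem C.** *Let $p>0$, and let $R\subset X$ be the reduced ramification divisor. Remove a $G$-stable closed set of codimension at least two, so that $X$ and $R$ are smooth. Let $F$ be the $Q$-th power Frobenius of $X$, and put $\mathcal F=F^*\Omega^1_X(\log R)$. If $Q\ge q_D$ for all $D$, then*
$$\pi^*\big((\pi_*\mathcal F)^G\big)\longrightarrow\mathcal F$$
*is an isomorphism in codimension one. The bound on $Q$ cannot be lowered in general.*

Section 6 writes out the criterion for $G=\mathbb Z/p$ in terms of an Artin–Schreier function on $Y$.

**Origin of the ideas.** Averaging against an element of trace one, and reducing the loss by extracting roots, is familiar from the theory of Tate [Ta] and Ax [Ax]. Used directly, it gives bounds that depend on the different. We remove that dependence by an interpolation estimate that uses the special properties of differentials. The obstruction in Theorem B is related to the extra Galois-fixed points of a Bruhat–Tits building over a wild extension, studied by Rousseau; see [RTW].

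## 2. Local preliminaries

Let $A=\mathcal O_{Y,D}$, with uniformizer $t$. Its integral closure $B$ in $L$ is a semilocal principal ideal domain, finite and free over $A$. Let $u$ generate the Jacobson radical of $B$. Put $\mathcal O=\mathcal O_{X,E}$ and $v=\operatorname{ord}_E$, so that $v=e\operatorname{ord}_D$ on $K$. Let $\Gamma$ be the stabilizer of $E$.

We use the following standard facts [ZS, Ch. V, §§10–11], [Se, Chs. I, III].

- $G$ permutes the divisors over $D$ transitively, and $K$ is $v$-dense in $L^\Gamma$.
- $\Gamma/I$ acts faithfully on $k(E)$.
- $P$ is normal in $\Gamma$. It is the kernel of the character $I\to k^\times$ that sends $g$ to the residue of $gu/u$.
- $P=1$ if and only if $e\neq0$ in $k$ and $k(E)/k(D)$ is separable.

Since $k$ is perfect, $X$ and $E$ are smooth at the generic point of $E$. Hence
$$\Lambda=\Omega_{\mathcal O}+\mathcal O\,du/u$$
is a free, $\Gamma$-stable $\mathcal O$-module of rank $n$. The residue map $\Lambda\to k(E)$ is $\Gamma$-equivariant and has kernel $\Omega_{\mathcal O}$.

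For a 1-form, let $v_{\log}$ be the least valuation of its coordinates in a basis of $\Lambda$. For a vector field, use the dual basis. Note that $v_{\log}(db)\ge v(b)$ for $b\in L$.

**Notation.** The symbol $O(c)$ denotes a scalar with $v\ge c$, or a 1-form or vector field with $v_{\log}\ge c$.

For $g\in G$ put
$$s(g)=\min\Big\{v(gu/u-1),\ \min_{b\in B}v(gb-b)\Big\}.$$
Multiplying $u$ by a unit of $B$ does not change $s(g)$. We have $0\le s(g)<\infty$ for $g\ne1$, and $s(g)>0$ exactly when $g\in P$.

**Lemma 1.**

(a) *For $g\in P$, the operator $g-1$ raises $v$ on $L$ by at least $s(g)$. It also raises $v_{\log}$ on $\Omega_L$ and on $\Omega_L^\vee$ by at least $s(g)$.*

(b) *There is a generator $w$ of $uB$ such that $v(gw-hw)=1+s(gh^{-1})$ for all $g\ne h$ in $G$.*

*Proof.* (a) Write $s=s(g)$ and $\gamma=gu/u$. The elements $b\in L^\times$ with $gb/b=1+O(s)$ form a group. It contains $u$ and every $b\in B$ with $v(b)=0$, so it equals $L^\times$. This proves the first claim.

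For $b\in\mathcal O$ we then have
$$(g-1)db=d(gb-b)=O(s),\qquad (g-1)\frac{du}u=\frac{d(\gamma-1)}\gamma=O(s).$$
Choose a basis of $\Lambda$ among these forms. The matrix of $g$ in this basis is $1+O(s)$, and hence so is its matrix in the dual basis. Now use
$$(g-1)(b\xi)=(gb-b)\,g\xi+b\,(g-1)\xi.$$

(b) Let $b_1,\dots,b_r$ generate $B$ as an $A$-module. For $\lambda\in k^r$ put $w=u(1+\sum\lambda_jb_j)$. For $g\ne1$ and $\gamma=gu/u$,
$$\frac{gw-w}{u}=(\gamma-1)+\sum_j\lambda_j\big((\gamma-1)gb_j+(gb_j-b_j)\big).$$
The least valuation of the coefficients of this affine function of $\lambda$ is $s(g)$. So $v(gw-w)=1+s(g)$ for $\lambda$ outside a proper affine subspace of $k^r$.

Apply this with $(hu,hb_j,gh^{-1})$ in place of $(u,b_j,g)$, for all $g\ne h$. The requirement that $w/u$ be a unit of $B$ excludes finitely many further proper affine subspaces. Since $k$ is infinite, a suitable $\lambda$ exists. ∎

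Call a basis $\eta_1,\dots,\eta_n$ of $\Lambda$ *adapted* if $\eta_1,\dots,\eta_{n-1}\in\Omega_{\mathcal O}$ and
$$g\eta_i=\eta_i+O(1)\quad\text{for all }g\in G\text{ and all }i.$$
In that case $\eta_n$ has nonzero residue, so $\eta_1,\dots,\eta_{n-1},u\eta_n$ is a basis of $\Omega_{\mathcal O}$.

**Lemma 2.** *Adapted bases exist.*

*Proof.* Let $g\in I$. Then $gb-b=O(1)$ for $b\in\mathcal O$, and $gu/u$ is a nonzero constant plus $O(1)$. Differentiating shows that $I$ acts trivially on $\Lambda/u\Lambda$. By Galois descent for the action of $\Gamma/I$ on $k(E)$, the space $\Lambda/u\Lambda$ has a $\Gamma$-fixed basis whose first $n-1$ members span the kernel of the residue.

Put $\Lambda_B=\Omega_B+B\,du/u$. By the Chinese remainder theorem, $\Lambda_B/u\Lambda_B$ is a product with one factor for each divisor over $D$, and $G$ permutes the factors transitively. So every $\Gamma$-fixed element of $\Lambda/u\Lambda$ is a component of a $G$-fixed element of the product. Lift the $n$ elements obtained in this way to $\Lambda_B$. ∎

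## 3. The averaged coframe

Fix $w$ as in Lemma 1, an adapted basis $\eta$, and a level $Q\ge q$. Put
$$\theta=\prod_{g\ne1}\frac{gw}{gw-w}.\tag{2}$$
The conjugate $h\theta$ is the value at $0$ of the Lagrange polynomial that equals $1$ at $hw$ and vanishes at the other conjugates of $w$. In particular, $\sum_hh\theta=1$. Define
$$\omega_i=\sum_{h\in G}(h\theta)^{1/Q}\,h\eta_i,\qquad \alpha=(\omega_1,\dots,\omega_{n-1},t\omega_n).\tag{3}$$
The $\omega_i$ are $G$-invariant elements of $\Omega_K\otimes_KL^{1/Q}$, so they are 1-forms of level $Q$ on $Y$.

The pole of $\theta$ can be arbitrarily large. The next lemma shows that most of it cancels in (3).

**Lemma 3.** *Let $Z\subset\mathcal O$ be a nonempty finite set with at most $q$ elements in each residue class. Let $Q\ge q$, and let $f:Z\to L$ satisfy*
$$v(f(x))\ge Q,\qquad v(f(x)-f(y))\ge Q\,v(x-y)\qquad(x,y\in Z).$$
*Then the polynomial $\Phi$ of degree less than $|Z|$ that interpolates $f$ satisfies $v(\Phi(0))\ge Q-q+1$.*

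*Proof.* For nonempty $S\subset Z$, let $f[S]$ be the divided difference of $f$ on $S$. Thus $f[\{x\}]=f(x)$, and for any distinct $x,y\in S$,
$$f[S]=\frac{f[S\setminus\{x\}]-f[S\setminus\{y\}]}{y-x}.\tag{4}$$
By Newton's interpolation formula, $\Phi(0)$ is an $\mathcal O$-linear combination of divided differences. So it suffices to prove $v(f[S])\ge Q-q+1$ for all $S$. This is clear when $|S|=1$.

Suppose that $S$ lies in one residue class and $|S|=j+1\ge2$. Then $j\le q-1$. Let $\sigma(S)\ge1$ be the least value of $v(x-y)$ for distinct $x,y\in S$. We claim that
$$v(f[S])\ge(Q-j)\,\sigma(S).$$
For $j=1$ this is the hypothesis. For $j>1$, apply (4) to a pair with $v(x-y)=\sigma(S)$. Passing to a subset does not decrease $\sigma$, so induction gives
$$v(f[S])\ge(Q-j+1)\sigma(S)-\sigma(S).$$
This proves the claim, and hence $v(f[S])\ge Q-q+1$.

If $S$ meets several residue classes, apply (4) with $y-x$ a unit and use induction on $|S|$. ∎

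**Proposition 4.** *Put $\varepsilon=(q-1)/Q<1$. Then*
$$\omega_i=\eta_i+O(1-\varepsilon).$$
*In particular, the $\omega_i$ form a basis of $\Lambda\otimes_{\mathcal O}\mathcal O^{1/Q}$.*

*Proof.* Write $h\eta_i=\eta_i+\sum_j\phi_{ij}(h)\eta_j$. Since $\sum_h(h\theta)^{1/Q}=1$, we have $\omega_i=\eta_i+\sum_jc_{ij}\eta_j$, where
$$c_{ij}^Q=\sum_h(h\theta)\,\phi_{ij}(h)^Q.$$

Take the nodes $x_h=hw/w\in\mathcal O$. Lemma 1(b) gives $v(x_g-x_h)=s(gh^{-1})$. So the nodes are distinct, and each residue class contains at most $q$ of them.

Put $f(x_h)=\phi_{ij}(h)^Q$. Since $\eta$ is adapted, $v(f(x_h))\ge Q$ and $h\eta_i\in\Lambda$. If $gh^{-1}\in P$, Lemma 1(a) gives
$$g\eta_i-h\eta_i=(gh^{-1}-1)h\eta_i=O\big(s(gh^{-1})\big).$$
Hence $v(f(x_g)-f(x_h))\ge Q\,v(x_g-x_h)$. If $gh^{-1}\notin P$, the same inequality holds because its right side is zero.

Rescaling all nodes does not change the values at $0$ of the Lagrange polynomials. Therefore $c_{ij}^Q=\Phi(0)$, and Lemma 3 gives $Q\,v(c_{ij})\ge Q-q+1$. ∎

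**Proof of Theorem A(1).** Let $M$ be the matrix expressing $\omega$ in terms of $\eta$. By Proposition 4, both $M$ and $M^{-1}$ equal the identity plus a matrix with entries $O(1-\varepsilon)$. Consider the bases
$$\xi=(\eta_1,\dots,\eta_{n-1},u\eta_n),\qquad\xi'=(\omega_1,\dots,\omega_{n-1},u\omega_n).$$
The transition matrices between them are $UM^{\pm1}U^{-1}$, where $U=\operatorname{diag}(1,\dots,1,u)$. All their entries are $O(-\varepsilon)$.

Each component of $\pi^*\tau$ in one basis is a linear combination of its components in the other, with coefficients that are products of $N$ such entries. So the least valuations of the components in the two bases differ by at most $N\varepsilon$.

For $\xi$, which is a basis of $\Omega_{\mathcal O}$, this least valuation is $\operatorname{ord}_E\pi^*\tau$. For $\xi'$ the components are
$$\tau^{\mathbf i}_{\mathbf j}\,(t/u)^{\nu(\mathbf j)-\nu(\mathbf i)},\tag{5}$$
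because $\alpha_n=(t/u)\xi'_n$. Since $v(t/u)=e-1$, their least valuation is $\varrho_\alpha(\tau)$. ∎

The Corollary follows at once. Its hypothesis implies $Q\ge q_D$ for every $D$, and the coefficient of $D$ in its divisor is $\operatorname{ord}_E\pi^*\tau$.

**Proof of Theorem A(3).** If $D$ is tame, the residues of $y_1,\dots,y_{n-1}$ form a separating transcendence basis of $k(E)$, and $dt/t$ has residue $e\ne0$. So $\eta=(dy_1,\dots,dy_{n-1},dt/t)$ is a $G$-invariant adapted basis. Formula (3) gives $\omega=\eta$, and hence $\alpha=(dy_1,\dots,dy_{n-1},dt)$. ∎

**Proof of Theorem C.** Away from the branch divisors, the statement is étale descent. Let $D$ be a branch divisor. The stalk of $\mathcal F$ at $E$ is identified with $\Lambda\otimes\mathcal O^{1/Q}$ through the isomorphism $\mathcal O^{1/Q}\to\mathcal O$, $x\mapsto x^Q$. By Proposition 4, the invariant sections $\omega_i$ form a basis at $E$, and hence at every conjugate of $E$. They therefore also form a basis of the module of invariant sections at $D$. This proves the isomorphism.

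For sharpness, let $\mathbb F_q$ act on $\mathbb P^1$ by translations of the coordinate $z$, and take $E=\infty$. Then $e=|P|=q$. The form $dz$ is invariant, with $v_{\log}(dz)=-1$. An invariant generator of level $Q$ must be $f\,dz$ with $f\in K^{1/Q}$ and $v(f)=1$. Since $v(f)\in(q/Q)\mathbb Z$, this forces $Q\ge q$. ∎

## 4. Exactness when there are no transvections

If $q=1$, Theorem A(2) follows from part 1. So assume $p>0$, and keep $Q\ge q$. We will correct $\omega_1,\dots,\omega_{n-1}$ by multiples of $\omega_n$. The multipliers must lie in $K^{1/Q}$, and finding them requires two approximation lemmas.

For $s\ge1$ put $P_s=\{g\in P:s(g)\ge s\}$. By Lemma 1(a), these are exactly the $g\in P$ for which $g-1$ raises $v$ on $L$ by at least $s$. So $P_s$ is a normal subgroup of $P=P_1$. The identities
$$gh-hg=(g-1)(h-1)-(h-1)(g-1),\qquad g^p-1=(g-1)^p$$
show that $P_s/P_{s+1}$ is an elementary abelian $p$-group.

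**Lemma 5.** *Let $H'\subset H$ be subgroups of $P$, and suppose that $s(g)\le s$ for all $g\in H\setminus H'$.*

(a) *If $[H:H']=p$ and $g\in H\setminus H'$, there is $z\in L^{H'}$ with $gz=z+1$ and $v(z)\ge-s|H'|$.*

(b) *If $a\in L^{H'}$ and $(g-1)a=O(c)$ for all $g\in H$, then*
$$a\in L^H+O\big(c-s(|H|-|H'|)\big).$$

*Proof.* (a) The first step adapts Tate's argument in [Se, Ch. IV, §1]. Write
$$\prod_{h\in H'}(T-hw)=\sum_ja_jT^{|H'|-j}.$$
Then $a_j\in L^{H'}$ and $v(a_j)\ge j$. This polynomial vanishes at $w$, so
$$\sum_j(ga_j-a_j)\,w^{|H'|-j}=\prod_{h\in H'}(w-ghw).$$
The right side has valuation at most $(1+s)|H'|$. So some nonzero $a_j$ satisfies
$$v(ga_j-a_j)\le j+s|H'|\le v(a_j)+s|H'|.$$

Let $\sigma$ be the minimum of $v(gy/y-1)$ over nonzero $y\in L^{H'}$, and let $y$ attain it. Then $1\le\sigma\le s|H'|$. For $0<i<p$ we have $v(g^iy-y)=v(gy-y)$, because $g$ and $g^i$ are powers of each other on $L^{H'}$. Hence
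$$\vartheta=\prod_{i=1}^{p-1}\frac{g^iy}{g^iy-y}$$
has valuation $-(p-1)\sigma$. As in (2), it has trace $1$ over $L^H$.

On $L^{H'}$ this trace equals $(g-1)^{p-1}$, and $g-1$ raises $v$ by at least $\sigma$. So $z=(g-1)^{p-2}\vartheta$ satisfies $gz-z=1$ and $v(z)\ge-\sigma$.

(b) Choose a chain $H=H_0\supset\dots\supset H_r=H'$ with successive indices $p$. By the proof of (a), there are $\vartheta_i\in L^{H_i}$ of trace $1$ over $L^{H_{i-1}}$ with
$$v(\vartheta_i)\ge-s\big(|H_{i-1}|-|H_i|\big).$$
Their product $\vartheta$ has trace $1$ over $L^H$, and $v(\vartheta)\ge-s(|H|-|H'|)$. The element $\sum_{g\in H/H'}g(\vartheta a)$ of $L^H$ differs from $a$ by $\sum_g(g\vartheta)(ga-a)$, which has the required valuation. ∎

Let $\mathcal N(c)$ be the set of $r\in L$ such that
$$(g_1-1)\cdots(g_j-1)\,r=O\Big(c+Q\sum_{i=1}^js(g_i)\Big)$$
for all $j\ge0$ and all $g_1,\dots,g_j\in P\setminus\{1\}$.

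**Lemma 6.** *For $s\ge2$ put $\delta_s=sQ-(s-1)|P_s|>0$. Then, for every $c$,*
$$\mathcal N(c)\subset L^{P_s}+O(c+\delta_s).$$

*Proof.* We use descending induction on $s$. The statement is trivial when $P_s=1$.

The augmentation ideal $J$ of $\mathbb F_p[P]$ is nilpotent. For fixed $s$, and for all $c$ simultaneously, we use a second induction on the least $j$ with $J^jr=0$, where $r\in\mathcal N(c)$. If $j=0$, then $r=0$ and there is nothing to prove.

Put $H=P_s$, $H'=P_{s+1}$ and $\Delta=s(|H|-|H'|)$. Since $Q\ge|H|$,
$$sQ\ge\Delta,\qquad\delta_{s+1}=\delta_s+\Delta+Q-|H|\ge\delta_s+\Delta.\tag{6}$$
By the first induction, $r=a+O(c+\delta_{s+1})$ for some $a\in L^{H'}$.

Let the elements $g_i\in H$ represent a basis of $H/H'$. Apply Lemma 5(a) to the preimages of the coordinate hyperplanes. This gives $z_i\in L^{H'}$ such that $g_iz_i=z_i+1$, the other basis elements fix $z_i$, and $v(z_i)\ge-s|H|/p$.

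The element $(g_i-1)r$ lies in $\mathcal N(c+sQ)$ and is killed by $J^{j-1}$. By the second induction,
$$(g_i-1)r=b_i+O(c+sQ+\delta_s)\quad\text{with }b_i\in L^H.$$
In particular, $v(b_i)\ge c+sQ$. Since $s\ge2$, we have $s/p\le s-1$, so $b_iz_i=O(c+\delta_s)$.

Put $a'=a-\sum_ib_iz_i\in L^{H'}$. Then $r=a'+O(c+\delta_s)$. By (6),
$$(g_i-1)a'=(g_i-1)(a-r)+\big((g_i-1)r-b_i\big)=O(c+\delta_s+\Delta).$$
The $g_i$ and $H'$ generate $H$, so the same estimate holds for every $g\in H$. Lemma 5(b) now gives $a'\in L^H+O(c+\delta_s)$. ∎

**Proof of Theorem A(2).** Let $\partial$ be the last member of the basis dual to $\eta$, and put $\mu_i=\langle\omega_i,\partial\rangle\in L^{1/Q}$. By Proposition 4, $v(\mu_i)\ge0$ and $v(\mu_n)=0$. Since $\omega_i$ is invariant,
$$g\mu_i=\langle\omega_i,g\partial\rangle.\tag{7}$$
Fix $i<n$ and put $r=(\mu_i/\mu_n)^Q\in L$. We show in three steps that
$$r\in K+O(Q).\tag{8}$$

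*Step 1: descent to $L^{P_2}$.* By (7), Lemma 1(a) and the additivity of $Q$-th powers, both $\mu_i^Q$ and $\mu_n^Q$ lie in $\mathcal N(0)$. Apply Lemma 6 with $s=2$ to each. Since $\mu_n$ is a unit, we obtain
$$r=a+O(2Q-|P_2|)\quad\text{with }a\in L^{P_2}.$$

*Step 2: descent to $L^P$.* Let $g\in P$ and $b\in\mathcal O$, and write $gb-b=ub'$. Then
$$g\,db-db\equiv b'\,du\pmod{u\Omega_{\mathcal O}}.$$
The action of $g$ on $\Omega_{\mathcal O}/u\Omega_{\mathcal O}$ is unipotent. As $g$ is not a transvection, that action is trivial. Hence $gb-b=O(2)$ for all $b\in\mathcal O$, and therefore $(g-1)\Omega_{\mathcal O}\subset u^2\Lambda$.

For $j<n$ it follows that
$$\langle\eta_j,g\partial\rangle=\langle\eta_j-g\eta_j,g\partial\rangle=O(2).$$
So $g\partial=\lambda\partial+O(2)$ for a unit $\lambda$. By (7), $g(\mu_i/\mu_n)=\mu_i/\mu_n+O(2)$, and thus $gr=r+O(2Q)$.

Consequently $(g-1)a=O(2Q-|P_2|)$ for all $g\in P$. Lemma 5(b), with $H=P$, $H'=P_2$ and $s=1$, gives $a\in L^P+O(2Q-q)$. Since $Q\geq q$, we get $r=a'+O(Q)$ for some $a'\in L^P$.

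*Step 3: descent to $K$.* For $g\in\Gamma$ we have $g\partial=\partial+O(1)$, because $\eta$ is adapted. So $gr=r+O(Q)$ by (7).

Choose $b\in\mathcal O$ whose residue has trace $1$ under $\Gamma/I$. The $\Gamma/P$-trace of $\prod_{g\in P}gb$ has residue $[I:P]\ne0$, so it is a unit. Dividing by it, we obtain $\vartheta\in\mathcal O^P$ with $\Gamma/P$-trace $1$. Then
$$\sum_{g\in\Gamma/P}g(\vartheta a')=r+O(Q).$$
The left side lies in $L^\Gamma$, in which $K$ is dense. This proves (8).

By (8), there are $\beta_i\in K^{1/Q}$ with $\beta_i=\mu_i/\mu_n+O(1)$. Define a new coframe of level $Q$ by
$$\alpha_i=\omega_i-\beta_i\omega_n\quad(i<n),\qquad\alpha_n=t\omega_n.$$
The forms $\alpha_1,\dots,\alpha_{n-1},\omega_n$ are a basis of $\Lambda\otimes\mathcal O^{1/Q}$. We have $\langle\alpha_i,\partial\rangle=O(1)$ for $i<n$, while $\langle\omega_n,\partial\rangle$ is a unit.

Inside $\Lambda\otimes\mathcal O^{1/Q}$, the submodule $\Omega_{\mathcal O}\otimes\mathcal O^{1/Q}$ is defined by the condition $\langle\,\cdot\,,\partial\rangle=O(1)$. It therefore has the basis $\alpha_1,\dots,\alpha_{n-1},u\omega_n$. The components of $\pi^*\tau$ in this basis are given by (5), so $\operatorname{ord}_E\pi^*\tau=\varrho_\alpha(\tau)$. ∎

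## 5. Proof of Theorem B

A lower bound on $\varrho_\alpha(\tau)$ is a finite family of tests. So both upper bounds follow from Theorem A. For part 1, take the least level exceeding $2N(q-1)$.

The lower bounds rest on the following lemma. Tensor fields on $Y$ are identified with their pull-backs.

**Lemma 7.** *Let $\sigma,\sigma'$ be rational tensor fields of type $(l,m)$ on $X$, regular along all divisors over $D$, with $\operatorname{ord}_E\sigma'=0$. Suppose that*
$$v\langle\sigma',\zeta\rangle\ge v\langle\sigma,\zeta\rangle+2d+1$$
*for every $\zeta=\zeta_1\otimes\dots\otimes\zeta_N$ whose factors have level $Q$. Then level $Q$ does not suffice for type $(l,m)$.*

*Proof.* Suppose that a family of tests $(\zeta,c)$ suffices. Let $(b_i)$ be an $A$-basis of $B$. Its dual basis $(b_i^*)$ for the trace form lies in $u^{-d}B$. Every rational tensor field $\psi$ on $X$ satisfies
$$\psi=\sum_ib_i^*\operatorname{Tr}(b_i\psi),\qquad\operatorname{Tr}=\sum_{g\in G}g.\tag{9}$$

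If $\psi$ is regular along all divisors $E'$ over $D$, then so is each $\operatorname{Tr}(b_i\psi)$, which therefore passes all the tests. By (9),
$$\operatorname{ord}_{E'}\langle\psi,\zeta\rangle\ge c-d$$
for all $E'$ and all tests. This applies to both $\sigma$ and $\sigma'$. By the hypothesis, we also get $v\langle\sigma',\zeta\rangle\ge c+d+1$.

Choose $f\in L$ with $v(f)=-d-1$ and $\operatorname{ord}_{E'}f\ge d$ for the other divisors $E'$ over $D$. Then $\operatorname{ord}_{E'}\langle f\sigma',\zeta\rangle\ge c$ for every $E'$ over $D$ and every test. Since $\zeta$ is invariant, each $\operatorname{Tr}(b_if\sigma')$ passes all the tests, and is therefore regular along $E$.

Now (9) gives $\operatorname{ord}_E(f\sigma')\ge-d$. But this order is $-d-1$, a contradiction. ∎

**The lower bound in part 1.** Let $g$ be a transvection along $E$. Then $g\in P$, and $g$ acts nontrivially on both the cotangent and the tangent fibre at the generic point of $E$. Choose a 1-form $\xi$ and a vector field $\chi$, regular along all divisors over $D$, such that $\xi'=(g-1)\xi$ and $\chi'=(g-1)\chi$ have order $0$ along $E$.

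By Lemma 1(a), $g-1$ raises $v$ on $L^{1/Q}$ by at least $1/Q$. A vector field $\zeta$ of level $Q$ is $g$-invariant, so
$$v\langle\xi',\zeta\rangle=v\big((g-1)\langle\xi,\zeta\rangle\big)\ge v\langle\xi,\zeta\rangle+1/Q.$$
The same holds for $\chi'$ and $\chi$ paired with 1-forms of level $Q$. If $N/Q\ge2d+1$, Lemma 7 therefore applies to
$$\sigma=\chi^{\otimes l}\otimes\xi^{\otimes m},\qquad\sigma'=\chi'^{\otimes l}\otimes\xi'^{\otimes m}.$$
Hence $Q_D(l,m)>N/(2d+1)$. ∎

**Sharpness in part 2.** Let $a\in\mathbb F_q$ act on $\mathbb A^2$ by
$$(x,t)\longmapsto(x+at^{p+1},\,t),$$
and take $E=\{t=0\}$. The group fixes $E$ pointwise with trivial differential. So $|P|=q$ and there is no transvection.

The ring of invariants is $k[x^q-t^{(p+1)(q-1)}x,\;t]$. Hence $e=1$, and $k(D)=k(x^q)\subset k(x)=k(E)$. The form $\beta=t^{p+1}d(x/t^{p+1})$ is invariant, and
$$dx=\beta+(x/t)\,dt.\tag{10}$$

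Let $Q<q$, and let $\zeta$ be a vector field of level $Q$. By (10),
$$\langle dx,\zeta\rangle^Q=a_0+a_1x^Q,\qquad a_0\in K,\quad a_1=\big(\langle dt,\zeta\rangle/t\big)^Q\in K.$$
The residue of $x^Q$ does not lie in $k(D)$, so $v(a_0+a_1x^Q)=\min\{v(a_0),v(a_1)\}$. Therefore
$$v\langle dt,\zeta\rangle\ge v\langle dx,\zeta\rangle+1.$$
For $m\ge2d+1$, apply Lemma 7 with $\sigma=dx^{\otimes m}$ and $\sigma'=dt^{\otimes m}$. It shows that level $Q$ does not suffice. ∎

## 6. Cyclic covers of degree $p$

Let $G=\mathbb Z/p$, and let $D$ be a branch divisor. Write $L=K(z)$ with $z^p-z=f$, where $f\in K$ is chosen to have the least possible pole order $c>0$ along $D$. The criterion can then be written in terms of $f$ alone.

**Proposition 8.** *The least level that suffices for all types is as follows.*

| Pole order $c$ | Least level |
|---|---|
| $p\nmid c$, or $p^2\mid c$ | $1$ |
| $c=pr$ with $p\nmid r$ and $r\ge2$ | $p$ |
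| $c=p$ | none exists |

*Proof.* Suppose first that $p\nmid c$. Then $e=p$, $k(E)=k(D)$ and $v(z)=-c$. The form $dz/z=-df/z$ has nonzero residue. So, for local coordinates $y_1,\dots,y_{n-1},t$, the forms $dy_1,\dots,dy_{n-1},u^{c+1}df$ are a basis of $\Omega_{\mathcal O}$. Thus $\operatorname{ord}_E\pi^*\tau$ is given by (1) in the coframe $(dy_1,\dots,dy_{n-1},df)$, with the weight $e-1$ replaced by $-c-1$. Level $1$ suffices.

Now suppose that $c=pr$. Put $a=t^{pr}f$ and $x=t^rz$, so that
$$x^p-t^{r(p-1)}x=a.$$
By the minimality of $c$, the residue of $a$ is not a $p$-th power in $k(D)$. Hence $e=1$ and $\mathcal O=A[x]$, and we can extend $a,t$ to local coordinates $a,y_2,\dots,y_{n-1},t$ on $Y$. The forms $dx,dy_2,\dots,dy_{n-1},dt$ then generate $\Omega_{\mathcal O}$, so they are a basis. Moreover,
$$dx=-t^r\,df+r(x/t)\,dt.\tag{11}$$

Consider the coframe $(\alpha_1,dy_2,\dots,dy_{n-1},dt)$ of level $Q$, where
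$$\alpha_1=-t^r\,df+r\,t^{r-1}\big(f^{1/p}+f^{1/p^2}+\dots+f^{1/Q}\big)\,dt.$$
The sum in parentheses is empty for $Q=1$, and in general it equals $z-z^{1/Q}$. So
$$\alpha_1=dx-r\,t^{r-1}z^{1/Q}\,dt.$$
The coefficient of $dt$ here is zero if $p\mid r$. Otherwise it has valuation $r-1-r/Q$. Whenever it is integral, (1) computes $\operatorname{ord}_E\pi^*\tau$ exactly. This happens for $Q=1$ if $p\mid r$, and for $Q=p$ if $r\ge2$.

If $p\nmid r$, level $1$ does not suffice for all types. This follows from the sharpness argument of Section 5, with (11) in place of (10), because the residue of $x$ does not lie in $k(D)$.

If $r=1$, a generator of $G$ sends $x$ to $x+t$, so it is a transvection. By Theorem B(1), no level suffices for all types. ∎

In the last case, the transition matrices between the displayed coframe and the basis of $\Omega_{\mathcal O}$ have entries $O(-1/Q)$. So $\operatorname{ord}_E\pi^*\tau$ is the integer nearest to $\varrho_\alpha(\tau)$ as soon as $Q>2N$.
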